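\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, amsfonts, mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\RHom}{R\mathcal{H}om}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
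\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\baselineskip=14.5pt
\title[Reduced invariants of points on symplectic fourfolds]{Reduced Donaldson--Thomas invariants of points on symplectic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a projective Calabi--Yau fourfold with a non-zero holomorphic $2$-form, such as an abelian fourfold or a product of two K3 surfaces. The virtual class of the Hilbert scheme of $n$ points on $X$ vanishes. We remove the trivial part of the obstruction space and evaluate all descendent invariants of the reduced class in closed form. For an abelian fourfold, the tautological Chern numbers of the generalized Kummer scheme are $n^6 \sum_{d|n} d^2$ times the Chern numbers of $\BP^{n-1}$.
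\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
\subsection{Points on Calabi--Yau fourfolds} \label{sec:intro}
Let $X$ be a connected smooth projective fourfold over $\BC$ with a nowhere vanishing holomorphic $4$-form $\omega$. After a choice of orientation, the Hilbert scheme of $n$ points has a virtual class
\[ [\Hilb^n(X)]^{\vir} \in H_{2n}(\Hilb^n(X), \BQ), \]
constructed by Borisov--Joyce \cite{BJ} and Oh--Thomas \cite{OT1}. Cao and Kool \cite{CK} conjectured that, for a line bundle $L$ and suitable orientations,
\begin{equation} \label{eq:CK}
\sum_{n \geq 0} q^n \int_{[\Hilb^n(X)]^{\vir}} c_n(L^{[n]}) = \sM(-q)^{\int_X c_1(L) c_3(X)},
\end{equation}
where $\sM(q) = \prod_{k \geq 1}(1-q^k)^{-k}$. Park \cite{Park} proved \eqref{eq:CK} when $L$ is the line bundle of a smooth connected divisor. The $K$-theoretic version on $\BC^4$, due to Nekrasov \cite{Nek}, was proved by Kool and Rennemo \cite{KR}. Bojko \cite{Boj} derived general tautological integrals from a wall-crossing formula; see \cite{BKLT} for recent work on such formulas.

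Assume now that $X$ has a non-zero holomorphic $2$-form. Then the virtual class is zero for all $n \geq 1$, for the following reason. The bundle $\Lambda^2 T_X \cong \Omega_X^2$ has the symmetric form
\[ (w,w') = \omega(w \wedge w'). \]
Its restriction to
\[ W = H^0(X, \Lambda^2 T_X), \qquad \rho = \dim W = h^{2,0}(X), \]
is non-degenerate, because $W$ is the space of invariants of a compact holonomy group. The space $W$ splits off from the obstruction space at every point of the Hilbert scheme. Removing it gives a \emph{reduced class}
\[ [\Hilb^n(X)]^{\red} \in H_{2n+\rho}(\Hilb^n(X), \BQ). \]

Reductions of fourfold virtual classes were introduced by Kiem and Park \cite{KP}. They have been applied to curves by Cao, Oberdieck and Toda \cite{COT} and to surfaces by Bae, Kool and Park \cite{BKP}. To our knowledge the reduced invariants of points have not been determined. We compute all of them.

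We first fix orientations. The bundle $\Lambda^2 T_X$ is oriented by declaring the maximal isotropic subspaces $a \wedge T_xX$ positive. The Hilbert scheme is given the orientation which is the product of these at $n$ distinct points (Section~\ref{sec:orient}). We orient $W$ arbitrarily, and orient its orthogonal complement $W^{\perp} \subset \Lambda^2 T_X$ compatibly. Let
\[ \varepsilon \in H^{6-\rho}(X, \BQ) \]
be the Euler class of a real form of $W^{\perp}$. It vanishes if $\rho$ is odd. If $X = S_1 \times S_2$ with $S_1$ a K3 surface and $S_2$ a K3 or abelian surface, then
\[ \rho = 2, \qquad \varepsilon = \pm \big( c_2(S_1) - c_2(S_2) \big). \]
If $X$ is abelian, then $\rho = 6$ and we orient $W$ so that $\varepsilon = 1$.

Let $\CZ \subset \Hilb^n(X) \times X$ be the universal subscheme and let $\pi$ be the projection to $\Hilb^n(X)$. For $k \geq 0$ and $\gamma \in H^{*}(X,\BQ)$ define the descendent class
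\[ \tau_k(\gamma) = \pi_{*} \big( [\ch(\CO_{\CZ}) \td(X)]_{k+4} \cdot \gamma \big), \]
where $[\,\cdot\,]_j$ is the part in $H^{2j}$. We write $\sigma_2(n) = \sum_{d|n} d^2$.

\begin{thm} \label{thm:main}
Let $n \geq 1$. If $k_1 + \dots + k_r = n-1$, then
\[
\int_{[\Hilb^n(X)]^{\red}} \tau_{k_1}(\gamma_1) \cdots \tau_{k_r}(\gamma_r)
= \frac{n^{r-2}\, \sigma_2(n)}{k_1! \cdots k_r!} \int_X \varepsilon\, \gamma_1 \cdots \gamma_r .
\]
For every other value of $k_1 + \dots + k_r$ the left hand side is zero.
\end{thm}

Equivalently, descendent integrals are computed by the substitution
\begin{equation} \label{eq:subst}
[\Hilb^n(X)]^{\red} \longmapsto \frac{\sigma_2(n)}{n^2}\, \varepsilon \cap [X \times \BP^{n-1}],
\qquad
\tau_k(\gamma) \longmapsto n \gamma \frac{h^k}{k!},
\end{equation}
where $h$ is the hyperplane class.

\subsection{Virtual classes}
When a subscheme has several connected components, each of them contributes a copy of $W$ to the obstruction space. Only the diagonal copy is removed by the reduction. One therefore expects that only connected subschemes contribute.

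\begin{thm} \label{thm:loc}
The class $[\Hilb^n(X)]^{\red}$ is the pushforward of a rational homology class on the locus of subschemes supported at a single point.
\end{thm}

The extra copies of $W$ are defined only locally, and they degenerate when components collide. To use them we mark a point of the subscheme and give non-negative real weights to the other components. The possible weights form a convex set, so local choices can be glued to a continuous cosection. The resulting localized class is defined in families, and a deformation to the normal cone reduces its evaluation to $\BC^4$. There we compute it from the degree zero Donaldson--Thomas series of $\BC^3$ \cite{MNOP}.

\vspace{4pt}
\noindent \textbf{Remark.} Localization by a cosection is due to Lee--Parker \cite{LP} and Kiem--Li \cite{KL}; for fourfolds see \cite{KP, Sav}. Concentrating degree zero invariants along the small diagonal is the method of Li \cite{Li}. The matrix model in Section~\ref{sec:local} is that of \cite{Nek, KR}. Our argument with two framings is a simple case of the master space method, as used for example in \cite{Joy}. The passage from dimension four to three follows the idea of \cite{CK, CKM, Park}.

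\vspace{4pt}
\noindent \textbf{Remark.} Since the cosection is only continuous, we work in homology and make no claim in Chow groups. We treat only $0$-dimensional subschemes.

\subsection{Applications}
The reduced form of the Cao--Kool formula is the following.

\begin{cor} \label{cor:CK}
For every line bundle $L$ on $X$ and every $\gamma \in H^{\rho}(X,\BQ)$,
\[
\sum_{n \geq 1} q^n \int_{[\Hilb^n(X)]^{\red}} c_n(L^{[n]})\, \tau_0(\gamma)
= \Big( \int_X \varepsilon\, c_1(L)\, \gamma \Big)\, q \frac{d}{dq} \log \sM(q).
\]
\end{cor}

On an abelian fourfold $A$ it is natural to count subschemes up to translation. The summation map $\Sigma : \Hilb^n(A) \to A$ is an \'etale locally trivial fibration. Its fiber $\CK_n$ over the origin is the generalized Kummer scheme, and the quotient stack $\Hilb^n(A)/A$ is $\CK_n / A[n]$. Let
\[ [\CK_n]^{\vir} \in H_{2n-2}(\CK_n, \BQ) \]
be the Gysin restriction of the reduced class. On threefolds, counting on such a fiber was introduced by Gulbrandsen \cite{Gul}, and its relation to the reduced class was established by Oberdieck \cite{Ob} for the product of a K3 surface and an elliptic curve. A general reduced theory modulo automorphisms in dimension four has been announced by Hotchkiss and Perry \cite{HP}; we do not compare with it here.

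\begin{cor} \label{cor:Kummer}
Let $A$ be an abelian fourfold. If $i_1 + \dots + i_r = n-1$, then
\[
\int_{[\CK_n]^{\vir}} c_{i_1}(\CO^{[n]}) \cdots c_{i_r}(\CO^{[n]})
= n^6 \sigma_2(n) \binom{n}{i_1} \cdots \binom{n}{i_r}.
\]
In particular $\int_{[\CK_n]^{\vir}} c_{n-1}(\CO^{[n]}) = n^7 \sigma_2(n)$.
\end{cor}

This is the fourfold counterpart of the formula $n^5 \sigma_2(n)$ for the Euler characteristic of the Kummer scheme of an abelian threefold, conjectured in \cite{Gul} and proved by Shen \cite{Shen}. After dividing by $|A[n]| = n^8$, the multiplicity of $\BP^{n-1}$ becomes $\sum_{d|n} d^{-2}$. The same number occurs in the matrix integral of \cite{MNS} and in the non-reduced theory \cite{Boj}.

\section{Preliminaries}
All homology groups are Borel--Moore groups, and all coefficients are rational.

\subsection{Families} \label{sec:families}
By a \emph{family} we mean the following data:
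\begin{enumerate}
\item[(i)] a smooth morphism $f : \CX \to S$ of relative dimension $4$ between smooth quasi-projective varieties, with a relative volume form $\omega$;
\item[(ii)] an oriented orthogonal algebraic vector bundle $W$ of rank $\rho \geq 1$ on $S$, with an isometric embedding $f^{*}W \to \Lambda^2 T_f$.
\end{enumerate}
We require that near every point of $\CX$ there are holomorphic fiber coordinates $z_1, \dots, z_4$ in which $\omega = dz_1 \wedge \dots \wedge dz_4$ and the sections of $W$ have coefficients depending only on $S$. We call such coordinates \emph{flat}. A family is \emph{symplectic} if we are also given a section $v$ of $W$ with $(v,v) = 1$. Both notions are stable under base change along morphisms of smooth quasi-projective varieties.

The fourfold $X$ of Section~\ref{sec:intro}, with any $v \in W$ of norm $1$, is a symplectic family over a point. Indeed, a finite \'etale cover of $X$ is an abelian variety, an irreducible symplectic variety, or the product of a K3 surface with a K3 or abelian surface \cite{Bea}. Linear coordinates on the abelian factor and Darboux coordinates on the other factors are flat after a constant rescaling.

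Given a family, we write
\[ M = \Hilb^n(\CX/S), \qquad F = \CO_{\CZ}, \qquad V = \pi_{*} F = \CO^{[n]}, \]
and we let $I$ be the ideal sheaf of the universal subscheme $\CZ$.

\subsection{The obstruction theory} \label{sec:obs}
Let $R = R\pi_{*} \RHom(F,F)$. Since $\Hom(\CO_Z, \CO_Z) = H^0(\CO_Z)$ for all $Z$, the natural map $V \to R$ is an isomorphism in degree $0$ on every fiber. By duality so is $R \to V^{\vee}[-4]$ in degree $4$. The truncation
\[ \CT = (\tau_{[1,3]} R)[1] \]
is therefore perfect of amplitude $[0,2]$. Its fiber at $Z$ has cohomology groups $\Ext^1$, $\Ext^2$ and $\Ext^3$ of $\CO_Z$ with itself. Serre duality gives a non-degenerate symmetric form on $\CT$, and in particular on
\[ \Ob_Z = \Ext^2(\CO_Z, \CO_Z). \]

Let $Q = R\pi_{*}\RHom(I,F)$. Composition with the boundary map $\delta : F \to I[1]$ gives isomorphisms $\Ext^i(I_Z, \CO_Z) \cong \Ext^{i+1}(\CO_Z, \CO_Z)$ for all $i \geq 0$. Hence $\tau_{\leq 2} Q \cong \CT$. The standard obstruction theory of the Hilbert scheme is a map from $Q^{\vee}$ to the truncated cotangent complex of $M/S$ (see \cite{Kuhn}). For degree reasons it factors through $\CT^{\vee}$.

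For projective $X$ this is the obstruction theory used in \cite{OT1}. To see this, compose with $\delta$ on the other side. This gives an exact triangle
\[ Q \to R\pi_{*}\RHom(I,I)_0[1] \to V^{\vee}[-2]. \]
On a fiber, the map $V^{\vee} \to \Ext^3(I_Z, \CO_Z)$ is surjective since $\Ext^4(I_Z,I_Z)_0 = 0$, and both spaces have dimension $n$. So the middle term is $\tau_{\leq 2} Q$. The obstruction maps correspond by the compatibility of Atiyah classes \cite{Kuhn}. The Serre pairings agree up to a sign depending only on degrees, because $\tr(\delta a \delta b) = \pm \tr(a \delta b \delta)$.

A \emph{resolution} is a self-dual complex of vector bundles
\[ E^{\bullet} = [\, E^0 \xrightarrow{a} E \xrightarrow{d} E^2 \,] \]
together with an isomorphism $E^{\bullet} \cong \CT$ in the derived category. Self-dual means that $E$ has a non-degenerate symmetric form $q$, and that there is an isomorphism $\phi : E^0 \to (E^2)^{\vee}$ with
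\begin{equation} \label{eq:selfdual}
q(ab, e) = \langle \phi b, de \rangle.
\end{equation}
We require that $q$ induces on each $\Ob_Z$ the Serre pairing, normalized as in Section~\ref{sec:matrices}, and that $\phi$ induces a fixed non-zero multiple of the Serre pairing between $\Ext^1$ and $\Ext^3$. Resolutions exist by \cite[Section 4]{OT1}. We set $E_{\cl} = \{ e \in E : de = 0 \}$. On the fiber of $E_{\cl}$ over $Z$, the form $q$ is pulled back from $\Ob_Z$.

The intrinsic normal cone of $M/S$ \cite{BF} determines a cone
\[ C \subset E_{\cl} \subset E \]
of pure dimension $\dim S + \rk E^0$. Its components and their multiplicities correspond to those of the intrinsic cone. The cycle $[C]$ is therefore determined by the obstruction classes of small extensions at the closed points of $M$, and the image of $C$ in $\Ob_Z$ lies in the span of these classes. Since $M \to S$ is \'etale locally a product, $C$ is flat over $S$ and commutes with base change.

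\subsection{Commuting matrices} \label{sec:matrices}
Choose flat coordinates near the points of a subscheme, and translate them so that their images in $\BC^4$ are disjoint. This identifies an analytic open subset of $M$ with an open subset of $S \times \Hilb^n(\BC^4)$. We may take it to be a union of fibers of the Hilbert--Chow morphism. We recall the standard description of the obstruction theory there.

Let $B_i \in \End V$ be multiplication by $z_i$, and let $e_1, \dots, e_4$ be the basis of $\BC^4$. The Koszul resolution of $F$ identifies $R$ with the Lie algebra cochain complex
\[ \Big( \Lambda^{\bullet} \BC^4 \otimes \End V, \ \sum_i e_i \wedge [B_i, \,\cdot\,] \Big). \]
The Yoneda product is given by the wedge product and composition. The Serre trace is a non-zero constant times $\omega \otimes \tr$, and we normalize the pairing on $\Ob_Z$ to be
\[ q(w \otimes \alpha, w' \otimes \alpha') = (w,w') \tr(\alpha \alpha'). \]
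The obstruction class of a small extension is found, up to sign, by lifting the matrices $B_i$ and evaluating
\[ \beta = \sum_{i<j} e_i \wedge e_j \otimes [B_i, B_j]. \]

Let $\CN_n$ be the smooth variety of isomorphism classes of tuples
\[ (V, B_1, \dots, B_4, u), \qquad \dim V = n, \]
where $u \in V$ generates $V$ under the $B_i$, which are not required to commute. Then $\Hilb^n(\BC^4) \subset \CN_n$ is the zero scheme of the section $\beta$ of $E = \Lambda^2 \BC^4 \otimes \End V$. The truncated cochain complex is the resolution
\begin{equation} \label{eq:matrixres}
T_{\CN_n} \xrightarrow{d\beta} E \to \Omega_{\CN_n},
\end{equation}
and $[C]$ is the cycle of the normal cone of $\Hilb^n(\BC^4)$ in $\CN_n$. The Jacobi identity gives $q(\beta, \beta) = 0$. It follows that $C$ consists of isotropic vectors, for every family and every resolution. We also read off
\[ 2 \rk E^0 - \rk E = 2(3n^2+n) - 6n^2 = 2n. \]

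\subsection{Bivector fields}
Let $Z$ be a closed point of $M$ over $s \in S$. For $x \in \supp Z$ let $Z_x$ be the component at $x$ and let $n_x$ be its length. Then $\Ob_Z$ is the orthogonal sum of the spaces $\Ob_{Z_x}$. Contraction with the Atiyah class $\At$ of $\CO_{Z_x}$ sends a germ of a bivector field to $\Ob_{Z_x}$, by the rule
\[ a \wedge b \longmapsto (a \,\lrcorner \At) \circ (b \,\lrcorner \At). \]
Let $\iota_x : W_s \to \Ob_Z$ be the resulting map.

\begin{lemma} \label{lem:iota}
The maps $\iota_x$ have the following properties.
\begin{enumerate}
\item[(i)] $q(\iota_x w, \iota_y w') = \delta_{xy}\, n_x\, (w,w')$.
\item[(ii)] The class $\iota_x w$ is orthogonal to the image of $C$ in $\Ob_Z$.
\item[(iii)] Suppose $\CZ = \CZ' \sqcup \CZ''$ over an analytic open subset of $M$, and let $w$ be a local section of $W$. Then $Z \mapsto \sum_{x \in \supp Z''} \iota_x w$ lifts locally to a holomorphic section of $E_{\cl}$.
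\end{enumerate}
\end{lemma}
\begin{proof}
Work in flat coordinates. Up to a common sign, $\partial_{z_i} \,\lrcorner \At$ is the first order translation in the direction $z_i$; compare \cite[Section 1.3]{Ob}. It is represented by $e_i \otimes \id$. Hence $\iota_x w$ is represented by $w(x) \otimes p_x$, where $p_x \in \End V$ is the projector onto $H^0(\CO_{Z_x})$. This proves (i).

When computing an obstruction class we may lift the $B_i$ separately for each $x$. The class then pairs to zero with $w(x) \otimes p_x$, because commutators are traceless. This proves (ii).

For (iii) we may assume that $\CZ''$ lies in one coordinate ball, where $w$ is constant along the fibers. The projector $p''$ onto $H^0(\CO_{Z''})$ is holomorphic and commutes with the $B_i$. So $w \otimes p''$ is a lift in \eqref{eq:matrixres}. Locally \eqref{eq:matrixres} maps to any other resolution by a chain map.
\end{proof}

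\section{Virtual classes}
\subsection{The Thom class}
Let $(E,q)$ be a continuous complex vector bundle of rank $r$ with a non-degenerate symmetric form. It has a real form $E_{\BR}$ on which $q$ is positive definite, and this is unique up to homotopy. An orientation of $E$ is an orientation of $E_{\BR}$. For an oriented orthogonal bundle we write $\mathsf{e}(E)$ for the Euler class of $E_{\BR}$. The symbol $e(\,\cdot\,)$ is reserved for the top Chern class.

Let
\[ E^{+} = \{ e \in E : e \neq 0, \ \operatorname{Re} q(e,e) \geq 0 \}. \]
The real part of a vector in $E^{+}$ is non-zero. The Thom class of $E_{\BR}$ therefore pulls back to a class
\[ u_E \in H^r(E, E^{+}), \]
which does not depend on the real form. If $E = E' \oplus E''$ is an orthogonal sum, then $u_E$ restricts to $\mathsf{e}(E')\, u_{E''}$ on $E''$.

If $r$ is even, a maximal isotropic subspace $\Lambda$ projects isomorphically to $E_{\BR}$. We call it \emph{positive} if the projection preserves orientations. For $r > 0$ the positive subspaces form one of the two families of maximal isotropic subspaces. On a positive subbundle $\Lambda$, the class $u_E$ restricts to the Thom class of $\Lambda$.

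\subsection{Orientations} \label{sec:orient}
The preimage in $E_{\cl}$ of a maximal isotropic subspace of $\Ob_Z$ is maximal isotropic in $E$. This gives a bijection between the orientations of $\Ob_Z$ and those of $E$ at $Z$. By Appendix~\ref{app}, the double cover of $M$ formed by these orientations does not depend on the resolution.

If $Z$ is reduced, then $\Ob_Z = \bigoplus_{x \in Z} \Lambda^2 T_x$, where $T_x$ is the tangent space to the fiber of $f$. We call an orientation \emph{standard} if at every reduced $Z$ the subspaces $\bigoplus_x a_x \wedge T_x$, with $a_x \neq 0$, are positive.

\begin{lemma} \label{lem:orient}
There is a unique standard orientation on $M$. For the resolution \eqref{eq:matrixres} it is the one for which
\[ \Lambda = (e_4 \wedge \BC^4) \otimes \End V \]
is positive.
\end{lemma}
\begin{proof}
Let $Z \subset \BC^4$ consist of $n$ distinct points on the $z_4$-axis. On each off-diagonal entry of $\End V$ the cochain differential is a non-zero multiple of $e_4 \wedge (\,\cdot\,)$, and on the diagonal entries it is zero. So $\Lambda$ is the preimage of $\bigoplus_x e_4 \wedge T_x$. The locus of reduced subschemes is connected, hence $\Lambda$ defines a standard orientation on $\Hilb^n(\BC^4)$.

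Thus $M$ is covered by open sets which are unions of Hilbert--Chow fibers and have a standard orientation. The Hilbert--Chow morphism is proper and surjective with connected fibers. Every connected component of an open union of fibers therefore contains a reduced subscheme. So the local standard orientations are unique, and they glue.
\end{proof}

We use the standard orientation from now on.

\subsection{The reduced class}
Let $\eta : C \to E$ be the inclusion. It maps the complement of the zero section $M$ into $E^{+}$. Define
\[ [M]^{\vir} = \eta^{*} u_E \cap [C] \ \in H_{2 \dim S + 2n}(M). \]
Oh and Thomas \cite{OT2} show that their localized square root Euler class of an isotropic section is the localized Euler class of its real part. So for projective $X$ this is the homology class of the virtual cycle of \cite{OT1}, up to sign conventions. We will only use the definition above.

By Lemma~\ref{lem:iota}(iii) and a partition of unity, the map $\iota = \sum_x \iota_x$ lifts to a continuous linear map
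\[ \tilde{\iota} : W \to E_{\cl} \]
over $M$. It multiplies the form by $n$, so it embeds $W$ as a non-degenerate subbundle of $E$. Let $E^{\red}$ be the orthogonal complement, oriented so that $E = W \oplus E^{\red}$. By Lemma~\ref{lem:iota}(ii) the cone $C$ lies in $E^{\red}$. The reduced class is
\[ [M]^{\red} = \eta^{*} u_{E^{\red}} \cap [C] \ \in H_{2 \dim S + 2n + \rho}(M). \]
This is the topological form of the reduction in \cite{KP, BKP}. The lifts $\tilde{\iota}$ form a convex set, so the class does not depend on $\tilde{\iota}$. It does not depend on the resolution by Appendix~\ref{app}. By construction,
\begin{equation} \label{eq:virred}
[M]^{\vir} = \mathsf{e}(W) \cap [M]^{\red}.
\end{equation}
In particular $[M]^{\vir} = 0$ when $S$ is a point.

\subsection{Proof of Theorem \ref{thm:loc}} \label{sec:loc}
Consider a symplectic family. The universal subscheme
\[ \CZ = \{ (Z,x) : x \in Z \} \]
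is finite and flat of degree $n$ over $M$. Let $P \subset \CZ$ be the closed subset where $\supp Z = \{x\}$.

We call a continuous section $\xi$ of $E_{\cl}$ over $\CZ$ \emph{admissible} if it vanishes on $P$, and if at every $(Z,x) \notin P$ its class in $\Ob_Z$ has the form
\begin{equation} \label{eq:adm}
\sum_{y \in \supp Z} \big( \varphi(y) - \overline{\varphi} \big)\, \iota_y v,
\qquad
\overline{\varphi} = \frac{1}{n} \sum_y n_y \varphi(y),
\end{equation}
for some non-zero function $\varphi : \supp Z \to \BR_{\geq 0}$ with $\varphi(x) = 0$.

\begin{lemma} \label{lem:adm}
The admissible sections form a non-empty convex set. Each of them takes values in $E^{\red}$, is orthogonal to $C$, and satisfies $q(\xi,\xi) > 0$ outside $P$.
\end{lemma}
\begin{proof}
The conditions on $\varphi$ are preserved by sums and by multiplication with positive numbers. This gives convexity.

Near a point of $\CZ \setminus P$ the subschemes split as $Z' \sqcup Z''$, with the marked point in $Z'$ and with $Z'' \neq \varnothing$. Take $\varphi$ to be the indicator function of $\supp Z''$. By Lemma~\ref{lem:iota}(iii), the class \eqref{eq:adm} lifts locally to a section of $E_{\cl}$. A partition of unity glues these lifts to a section $\xi_0$ on $\CZ \setminus P$. Choose a metric on $\CZ$ and a norm on $E$. Then
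\[ \xi = \frac{\operatorname{dist}(\,\cdot\,, P)}{1 + \|\xi_0\|}\, \xi_0 \]
extends by zero to an admissible section.

By Lemma~\ref{lem:iota}, the class \eqref{eq:adm} is orthogonal to $\iota(W)$ and to $C$, and its square is $\sum_y n_y (\varphi(y) - \overline{\varphi})^2$. This is positive since $\varphi$ is not constant.
\end{proof}

Let $C_{\CZ} = C \times_M \CZ$ and fix an admissible $\xi$. On $C_{\CZ}$ we have
\[ q(\eta + \xi, \eta + \xi) = q(\xi, \xi). \]
So $\eta + \xi$ takes values in $(E^{\red})^{+}$ everywhere except on the zero section over $P$. We obtain the localized class
\[ [P]^{\loc} = (\eta + \xi)^{*} u_{E^{\red}} \cap [C_{\CZ}] \ \in H_{2\dim S + 2n + \rho}(P). \]
By convexity and Appendix~\ref{app} it is independent of $\tilde{\iota}$, $\xi$ and the resolution.

For $0 \leq \lambda \leq 1$ the map $\eta + \lambda \xi$ sends the complement of the zero section into $(E^{\red})^{+}$. Hence the image of $[P]^{\loc}$ in $H_{*}(\CZ)$ is $\eta^{*} u_{E^{\red}} \cap [C_{\CZ}]$. The cycle $[C_{\CZ}]$ pushes forward to $n[C]$. Writing $j : P \to M$ for the projection, we conclude that
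\begin{equation} \label{eq:push}
j_{*} [P]^{\loc} = n\, [M]^{\red}.
\end{equation}
This proves Theorem~\ref{thm:loc}. \qed

\subsection{Universality} \label{sec:univ}
Let $\Psi$ be a homogeneous symmetric polynomial of degree $k$ in $n$ variables, and let $\Psi(V)$ be its value on the Chern roots of $V$. The map $\ev : P \to \CX$ to the marked point is proper. For a symplectic family define $\sL_{\Psi}(\CX/S) \in H^{*}(\CX)$ by
\[ \sL_{\Psi}(\CX/S) \cap [\CX] = \frac{1}{n} \ev_{*} \big( \Psi(V) \cap [P]^{\loc} \big). \]
Its cohomological degree is
\begin{equation} \label{eq:degree}
6 - \rho + 2(k - n + 1).
\end{equation}

The classes $[M]^{\vir}$, $[M]^{\red}$, $[P]^{\loc}$ and $\sL_{\Psi}$ commute with base change $S' \to S$. Indeed, the cones are flat over $S$, so their cycles are preserved by Gysin pullback, and resolutions, lifts and admissible sections all pull back.

Return to the projective fourfold $X$. Identify one of its tangent spaces with $\BC^4$, so that $v \in W \subset \Lambda^2 \BC^4$. Let $G \subset \mathrm{SL}_4 = \mathrm{Spin}_6$ be the subgroup which fixes $v$ and preserves the oriented subspace $W$. It is the preimage of $\mathrm{SO}_{\rho-1} \times \mathrm{SO}_{6-\rho}$, so it is connected and reductive. The frames of $T_X$ which respect $\omega$, $v$ and the oriented space $W$ form a $G$-torsor $\mathrm{Fr} \to X$.

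Let $U/G$ be a smooth quasi-projective approximation to $BG$, where $U$ is open in a representation and has complement of large codimension \cite{EG}. The symplectic families $(U \times \BC^4)/G \to U/G$ define a class
\[ \sL^G_{\Psi} \in H^{*}_G(\BC^4) = H^{*}(BG). \]

\begin{prop} \label{prop:univ}
The class $\sL_{\Psi}(X) \in H^{*}(X)$ is the characteristic class $\sL_{\Psi}^G(\mathrm{Fr})$.
\end{prop}
\begin{proof}
Let $\CX$ be the deformation to the normal cone of the diagonal of $X \times X$. Using the first projection, it is smooth over $S = X \times \BA^1$. The fiber over $(x,t)$ is $X$ for $t \neq 0$ and $T_xX$ for $t = 0$. If $z$ are flat coordinates on $X$, then $(z(y) - z(x))/t$ are fiber coordinates near $t = 0$. In them $t^{-4}\omega$ and the bivectors $t^2 w$, for $w \in W$, have constant coefficients. So $\CX \to S$ is a symplectic family.

The diagonal gives a section $o : S \to \CX$. The class $o^{*}\sL_{\Psi}(\CX/S)$ restricts to $\sL_{\Psi}(X)$ at $t = 1$. At $t = 0$ it restricts to the class of the family $T_X \to X$. These two classes in $H^{*}(X)$ are therefore equal.

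Over $(\mathrm{Fr} \times U)/G$ the pullback of the family $T_X \to X$ agrees with the pullback of the universal family over $U/G$. Since $H^{*}(X)$ injects into the cohomology of $(\mathrm{Fr} \times U)/G$, the claim follows by base change.
\end{proof}

\section{The local computation} \label{sec:local}
\subsection{Overview}
Let $\sT_4 = (\BC^{*})^4$ act on $\BC^4$ with characters $t_1, \dots, t_4$, and set $s_i = c_1(t_i)$. We will use the subtori
\[ \sT_3 = \{ t_1t_2t_3t_4 = 1 \} \ \supset \ \sT_2 = \{ t_1t_2 = t_3t_4 = 1 \}. \]
The torus $\sT_2$ is maximal in the stabilizer $\mathrm{Sp}_4$ of $v = (e_1 \wedge e_2 + e_3 \wedge e_4)/\sqrt{2}$. The class
\[ \nu = \mathsf{e}(\Lambda^2 \BC^4) = (s_1+s_4)(s_2+s_4)(s_3+s_4) \ \in H^{*}(B\sT_3) \]
vanishes to order one along the hyperplane $\operatorname{Lie} \sT_2 \subset \operatorname{Lie} \sT_3$.

In the case $W = \Lambda^2 \BC^4$ we have $G = \mathrm{Sp}_4$. We denote the universal class $\sL_{\Psi}^G$ in this case by
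\[ p_{\Psi} \in H^{2(k-n+1)}(B\mathrm{Sp}_4), \qquad H^{*}(B\mathrm{Sp}_4) = \BQ[c_2, c_4]. \]
It is zero if $k < n-1$. The goal of this section is the following result.

\begin{prop} \label{prop:local}
If $\rho$ is even, then $\sL_{\Psi}^G = \mathsf{e}(W^{\perp})\, p_{\Psi}$. If $k = n-1$, then
\[ p_{\Psi} = \frac{\sigma_2(n)}{n^2}\, \Psi(1, \dots, 1). \]
\end{prop}

On a variety with a torus action and compact fixed locus, the integral of an equivariant homology class is the rational function defined by localization. It is unchanged by proper pushforward. We will need the following \emph{specialization property}. Suppose a subtorus also has compact fixed locus. Then the integral is regular at the generic point of the Lie algebra of the subtorus, and it restricts to the integral for the subtorus. This holds because, after multiplying by characters which are non-trivial on the subtorus, every class comes from that fixed locus.

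\subsection{Matrix integrals}
The torus $\sT_4$ acts on $\CN_n$. We linearize $V$ so that $u$ is an invariant section of $V$ and $B_i$ is an invariant section of $\End V \otimes t_i$. The morphism from $\CN_n$ to the affine quotient $\End(\BC^n)^4 /\!/ \mathrm{GL}_n$ is projective, and the functions on the quotient are generated by traces of words in the $B_i$. In particular the $\sT_4$-fixed locus is compact. Define
\[
\mathsf{I}_n(\Psi) = \int_{\CN_n} e(\Lambda)\, \Psi(V) \in \BQ(s_1, \dots, s_4),
\qquad
\Lambda = \bigoplus_{i=1}^{3} \End V \otimes t_i t_4 .
\]

Let $M = \Hilb^n(\BC^4)$. Our constructions commute with base change, so applying them to approximations of classifying spaces gives equivariant classes on $M$.

\begin{lemma} \label{lem:matrix}
The function $\mathsf{I}_n(\Psi)$ is regular at the generic point of $\operatorname{Lie} \sT_3$, and its restriction is $\int_{[M]^{\vir}} \Psi(V)$.
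\end{lemma}
\begin{proof}
The graphs of the sections $\lambda \beta$ are isotropic, and they tend to $C$ as $\lambda \to \infty$. Hence $[M]^{\vir} = \beta^{*} u_E \cap [\CN_n]$.

Write $\beta = (\beta', \beta'')$ with respect to $E = \Lambda \oplus \Lambda^{\vee}$. The zero locus $Y$ of $\beta'$ is the locus where $B_4$ commutes with $B_1, B_2, B_3$. The sections $(\beta', \lambda \beta'')$ are isotropic, and they do not vanish outside $Y$. By Lemma~\ref{lem:orient}, the image of $[M]^{\vir}$ in the homology of $Y$ is therefore the localized Euler class of $(\Lambda, \beta')$. That class is $\sT_4$-equivariant.

By the specialization property it remains to show that $Y^{\sT_3}$ is compact. At a point of $Y^{\sT_3}$, every word of non-trivial $\sT_3$-weight has trace zero. This includes the powers of $B_4$, so $B_4$ is nilpotent. A non-empty word of trivial weight contains $B_4$, which is central, so the word is nilpotent too. All traces thus vanish, and $Y^{\sT_3}$ lies in one fiber of the map to the affine quotient.
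\end{proof}

Let $\rho$ be even. Then $G \subset \mathrm{Sp}_4$ has rank $2$, so we may choose the basis of $\BC^4$ such that $v$ is as above and $\sT_2 \subset G$. The weights of $\sT_2$ on $\Lambda^2 \BC^4$ are
\[ 0, \ 0, \ \pm(s_1+s_3), \ \pm(s_1-s_3). \]
The subspace $W$ is non-degenerate, has even dimension and contains $v$. So it is the sum of the zero weight space and of some pairs of opposite weight lines. In particular it is $\sT_3$-invariant, and $[M]^{\red}$ is defined $\sT_3$-equivariantly.

By \eqref{eq:virred} and Lemma~\ref{lem:matrix},
\[ \mathsf{I}_n(\Psi)|_{\sT_3} = \mathsf{e}(W) \int_{[M]^{\red}} \Psi(V). \]
The $\sT_2$-fixed subschemes are supported at the origin, so $M^{\sT_2}$ is compact. The last integral may therefore be restricted to $\sT_2$. Since $\sT_2$ fixes $v$, we can apply \eqref{eq:push} and push forward to $\BC^4$. We find
\begin{equation} \label{eq:limit}
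\sL_{\Psi}^G |_{\sT_2} = \left( \frac{s_1s_2s_3s_4 \cdot \mathsf{I}_n(\Psi)|_{\sT_3}}{\mathsf{e}(W)} \right) \bigg|_{\sT_2} .
\end{equation}

We have $\nu = \mathsf{e}(W)\, \mathsf{e}(W^{\perp})$, and $H^{*}(BG)$ injects into $H^{*}(B\sT_2)$. Comparing \eqref{eq:limit} for $W$ and for $\Lambda^2\BC^4$ proves the first claim of Proposition~\ref{prop:local}. The case $W = \Lambda^2 \BC^4$ can be written as
\begin{equation} \label{eq:firstorder}
\mathsf{I}_n(\Psi)|_{\sT_3} \equiv \frac{\nu\, p_{\Psi}}{s_1s_2s_3s_4} \pmod{\nu^2}
\end{equation}
in the local ring of $\operatorname{Lie} \sT_3$ along $\operatorname{Lie} \sT_2$. This holds for all $n \geq 1$ and all $\Psi$.

\subsection{Two framings}
We write $c_j$ also for the $j$-th elementary symmetric polynomial.

\begin{lemma} \label{lem:framing}
If $\Psi$ has degree $n-1$, then $n\, p_{\Psi} = \Psi(1, \dots, 1)\, p_{c_{n-1}}$.
\end{lemma}
\begin{proof}
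Let $\widetilde{\CN}$ be the smooth variety of tuples $(V, B_1, \dots, B_4, u_1, u_2)$ where $u_1$ and $u_2$ together generate $V$. Let an additional $\BC^{*}$, with character $y$ and $z = c_1(y)$, scale the second vector. We linearize so that $u_1$ and $u_2$ are invariant sections of $V$ and $V \otimes y$. Consider
\[ \int_{\widetilde{\CN}} e(\Lambda)\, \Psi(V)\, c_{n-1}(V \otimes y). \]
The variety $\widetilde{\CN}$ is projective over $\End(\BC^n)^4 /\!/ \mathrm{GL}_n$, on which $\BC^{*}$ acts trivially. So the integral is a polynomial in $z$. We compute it by $\BC^{*}$-localization, expand at $z = \infty$, and take the coefficient of $z^{-1}$. The result must be zero.

The fixed components are $\CN_a \times \CN_b$ with $a + b = n$, where $V$ is the direct sum of the subspaces generated by $u_1$ and by $u_2$. Let $x = (x_1, \dots, x_n)$ be the Chern roots of the tautological bundle of $\CN_n$.

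On the component $u_2 = 0$, the factor multiplying $e(\Lambda)$ is
\[ \Psi(x)\, \frac{c_{n-1}(x+z)}{\prod_i (x_i + z)} = \Psi(x) \sum_i \frac{1}{x_i + z}. \]
It contributes $n\, \mathsf{I}_n(\Psi)$. On the component $u_1 = 0$, the factor is
\[ c_{n-1}(x)\, \frac{\Psi(x-z)}{\prod_i (x_i - z)}. \]
It contributes $-\Psi(1, \dots, 1)\, \mathsf{I}_n(c_{n-1})$.

If $a, b > 0$, the factor multiplying the product of the classes $e(\Lambda)$ of $\CN_a$ and $\CN_b$ expands into polynomials in the $s_i$ and the Chern classes of the two tautological bundles. The contribution is then a $\BQ[s_1, \dots, s_4]$-linear combination of products $\mathsf{I}_a(\Psi')\, \mathsf{I}_b(\Psi'')$. By \eqref{eq:firstorder} its restriction to $\sT_3$ is divisible by $\nu^2$. The terms of first order in $\nu$ give the lemma.
\end{proof}

\subsection{Reduction to dimension three}
\begin{lemma} \label{lem:three}
We have $p_{c_{n-1}} = \sigma_2(n)/n$.
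\end{lemma}
\begin{proof}
Consider the section $(\beta', B_4 u)$ of $\Lambda \oplus (V \otimes t_4)$. Over any base ring, if $B_4$ commutes with all the $B_i$ and kills the generator $u$, then $B_4 = 0$. So the zero scheme is the smooth subvariety $\CN' = \{ B_4 = 0 \}$, of dimension $2n^2 + n$. Its normal bundle is $\End V \otimes t_4$. The excess bundle therefore has class
\[ \big( \End V \otimes (t_1 + t_2 + t_3) + V - \End V \big) \otimes t_4 = T_{\CN'} \otimes t_4, \]
and the excess intersection formula gives
\[ \int_{\CN_n} e(\Lambda)\, e(V \otimes t_4) = \int_{\CN'} e(T_{\CN'} \otimes t_4). \]

On $\sT_3$ we have $t_4 = \kappa^{-1}$ with $\kappa = t_1t_2t_3$. The right hand side becomes $(-1)^n \int_{\CN'} e(\Omega_{\CN'} \otimes \kappa)$. The differential of $\tr(B_1[B_2,B_3])$ is an invariant section of $\Omega_{\CN'} \otimes \kappa$ with zero scheme $\Hilb^n(\BC^3)$. The associated virtual tangent space is
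\[ T_{\CN'} - \Omega_{\CN'} \otimes \kappa = V - V^{\vee} \otimes \kappa - \End V \otimes (1-t_1)(1-t_2)(1-t_3), \]
which is the vertex character of degree zero Donaldson--Thomas theory. By virtual localization \cite{GP}, the integrals $\int_{\CN'} e(\Omega_{\CN'} \otimes \kappa)$ are the equivariant degree zero invariants of $\BC^3$. Maulik, Nekrasov, Okounkov and Pandharipande \cite{MNOP} proved that their generating series is
\[ \sM(-q)^{-\frac{(s_1+s_2)(s_1+s_3)(s_2+s_3)}{s_1s_2s_3}}. \]
On $\sT_3$ we have $(s_1+s_2)(s_1+s_3)(s_2+s_3) = -\nu$. Hence
\[ 1 + \sum_{n \geq 1} q^n \sum_{j=0}^{n} s_4^{j}\, \mathsf{I}_n(c_{n-j})|_{\sT_3} = \sM(q)^{\nu/(s_1s_2s_3)}. \]
Since $\log \sM(q) = \sum_n \sigma_2(n) q^n/n$, equation \eqref{eq:firstorder} yields
\[ \sum_{j=0}^{n} s_4^{j}\, p_{c_{n-j}} = s_4\, \frac{\sigma_2(n)}{n} \]
on $\sT_2$. The terms with $j \geq 2$ vanish for degree reasons. The term $j = 0$ vanishes because $V$ has the nowhere vanishing invariant section $u$. The term $j = 1$ gives the claim.
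\end{proof}

Lemmas~\ref{lem:framing} and~\ref{lem:three} complete the proof of Proposition~\ref{prop:local}.

\subsection{Proof of Theorem \ref{thm:main}}
We first show that
\begin{equation} \label{eq:LX}
\sL_{\Psi}(X) =
\begin{cases}
\dfrac{\sigma_2(n)}{n^2}\, \Psi(1, \dots, 1)\, \varepsilon & \text{if } \deg \Psi = n-1, \\[6pt]
0 & \text{otherwise.}
\end{cases}
\end{equation}

If $\rho$ is odd, then $\sL_{\Psi}^G$ has odd degree by \eqref{eq:degree}. It is zero since $BG$ has no odd rational cohomology. By Proposition~\ref{prop:univ} both sides of \eqref{eq:LX} vanish.

If $\rho$ is even, then Propositions~\ref{prop:univ} and~\ref{prop:local} give
\[ \sL_{\Psi}(X) = \varepsilon \cdot p_{\Psi}\big(c_2(X), c_4(X)\big). \]
It remains to check that $\varepsilon\, c_2(X) = \varepsilon\, c_4(X) = 0$, and this may be done on a finite \'etale cover. If the cover is abelian, the Chern classes vanish. Otherwise, as $\rho \geq 2$, it is a product of surfaces $S_1 \times S_2$ and $\rho = 2$. Then $W^{\perp} = T_{S_1} \otimes T_{S_2}$, and
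\[ \varepsilon\, c_2(X) = \pm \big( c_2(S_1) - c_2(S_2) \big) \big( c_2(S_1) + c_2(S_2) \big) = 0. \]
The class $\varepsilon\, c_4(X)$ vanishes for degree reasons. This proves \eqref{eq:LX}.

Next we restrict the descendents to $P$. The pullback of $\CO_{\CZ}$ to $P \times X$ is supported on the graph of $\ev$, so its Chern character lifts to cohomology with support in that graph. The classes $\gamma$ and $\ev^{*}\gamma$ agree on a tubular neighbourhood of the graph. Also $\tau_k(1) = \ch_k(V)$ by Grothendieck--Riemann--Roch. Hence
\[ j^{*} \tau_k(\gamma) = \ch_k(V) \cdot \ev^{*}\gamma. \]
By \eqref{eq:push} and the projection formula,
\[ \int_{[\Hilb^n(X)]^{\red}} \prod_{i=1}^r \tau_{k_i}(\gamma_i) = \int_X \gamma_1 \cdots \gamma_r\, \sL_{\Psi}(X),
\qquad \Psi = \prod_{i=1}^r \ch_{k_i}. \]
Since $\Psi(1, \dots, 1) = n^r/(k_1! \cdots k_r!)$, the theorem follows from \eqref{eq:LX}. \qed

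\section{Applications}
\subsection{Proof of Corollary \ref{cor:CK}}
By Grothendieck--Riemann--Roch we have $\ch(L^{[n]}) = \sum_k \tau_k(\ch L)$. The substitution \eqref{eq:subst} sends this class to $n\, e^{c_1(L) + h}$, and so it sends $c_n(L^{[n]})$ to $(c_1(L) + h)^n$. The coefficient of $q^n$ on the left hand side of the corollary is therefore
\[ \frac{\sigma_2(n)}{n^2} \int_{X \times \BP^{n-1}} \varepsilon\, (c_1(L) + h)^n\, n\gamma = \sigma_2(n) \int_X \varepsilon\, c_1(L)\, \gamma. \]
This is also the coefficient on the right hand side. \qed

\subsection{Proof of Corollary \ref{cor:Kummer}}
Let $\mathsf{p} \in H^8(A)$ be the class of a point. On $P$ the summation map is $\ev$ followed by multiplication by $n$. So $\Sigma^{*}\mathsf{p}$ restricts to $n^8 \ev^{*}\mathsf{p}$. For $\Psi$ of degree $n-1$, equations \eqref{eq:push} and \eqref{eq:LX} give
\[ \int_{[\CK_n]^{\vir}} \Psi(V) = \int_{[\Hilb^n(A)]^{\red}} \Psi(V)\, \Sigma^{*}\mathsf{p} = n^6 \sigma_2(n)\, \Psi(1, \dots, 1). \]
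The corollary follows from $c_i(1, \dots, 1) = \binom{n}{i}$. \qed

\subsection{The case of two points}
For $n = 2$ we can check Corollary~\ref{cor:Kummer} directly, up to sign. The scheme $\CK_2$ is the blow-up of $A/\pm 1$ at its singular points. Its exceptional divisor $D$ consists of $256$ copies of $\BP^3$, and $c_1(V) = -D/2$. Let $\ell = \CO(-1)$ and $\mathcal{Q}$ be the tautological subbundle and quotient bundle on $\BP^3$. In $K$-theory the obstruction bundle restricts to
\[ (\ell^2 \mathcal{Q} + \Lambda^2 \mathcal{Q})(1 + \ell^{-1}). \]
Removing $W = \ell \mathcal{Q} + \Lambda^2 \mathcal{Q}$ leaves the sum of $\mathcal{Q}(-2)$ and its dual. We have
\[ \int_{\BP^3} c_3(\mathcal{Q}(-2)) = [h^3]\, \frac{(1-2h)^4}{1-3h} = -5. \]
So $\int_{[\CK_2]^{\vir}} c_1(V) = \pm 128 \cdot 5$, in agreement with $2^7 \sigma_2(2) = 640$.

\appendix
\section{Change of resolution} \label{app}
For the ordinary virtual class, independence of the resolution is proved in \cite{OT1}. We give a version of the argument which also applies to the localized class.

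The \emph{stabilization} of a resolution by a vector bundle $U$ is its direct sum with the acyclic self-dual complex $[U \to U \oplus U^{\vee} \to U^{\vee}]$, oriented so that $U$ is positive.

\begin{lemma} \label{lem:app}
Let $Y$ be an affine scheme smooth over $M$, or a small Stein open subset of $M$. Any two resolutions over $Y$ have stabilizations which are the fibers at $0$ and $1$ of a resolution over $Y \times \Delta$, where $\Delta \subset \BC$ is the complement of at most one point.
\end{lemma}
\begin{proof}
The isomorphism between the two resolutions is represented by a chain map $g : E^{\bullet} \to E'^{\bullet}$. Add the acyclic complex $[E'^0 \to E'^0]$, in degrees $0$ and $1$, to the source. Add $[E^2 \to E^2]$, in degrees $1$ and $2$, to the target. Then $g$ extends to a chain map which is split surjective in degree $0$ with kernel $E^0$, and split injective in degree $2$ with cokernel $E'^2$.

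The map $g$ is an isomorphism on the cohomology of every fiber. So the kernel generates an acyclic direct summand $[E^0 \to E^0]$ of the source, and dually the target has a summand $[E'^2 \to E'^2]$. The map between the remaining complexes is a quasi-isomorphism which is bijective in degrees $0$ and $2$, and hence an isomorphism. This shows that $E^{\bullet}$ stabilized by $E'^0$ and $E'^{\bullet}$ stabilized by $E^0$ are isomorphic as complexes over $\CT$.

We may thus assume that one complex $E^{\bullet}$ carries two structures $(q_0, \phi_0)$ and $(q_1, \phi_1)$ satisfying \eqref{eq:selfdual}. Set
\[ (q_t, \phi_t) = (1-t)(q_0, \phi_0) + t\, (q_1, \phi_1). \]
The form induced on $\Ob_Z$ does not depend on $t$. The pairing induced between $\Ext^1$ and $\Ext^3$ is the Serre pairing times an affine function of $t$. Let $\Delta$ be the locus where this function is non-zero.

For $t \in \Delta$ the pair $(q_t, \phi_t)$ defines a quasi-isomorphism from $E^{\bullet}$ to its dual. Since the mapping cone is acyclic, the map $(a, -\phi_t) : E^0 \to E \oplus (E^2)^{\vee}$ is a subbundle, and its image is the radical of the symmetric form
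\[ \big( (e, \psi), (e', \psi') \big) \longmapsto q_t(e,e') + \langle \psi, de' \rangle + \langle \psi', de \rangle. \]
Let $E_t$ be the quotient by this subbundle. Then $[(E^2)^{\vee} \to E_t \to E^2]$ is self-dual, and $E^{\bullet}$ maps to it by a quasi-isomorphism which is $\phi_t$ in degree $0$. For $t = 0, 1$ this map is an isomorphism of self-dual complexes.
\end{proof}

We apply the lemma first to orientations. Let $Y$ be a small open set. For a fixed maximal isotropic subspace of $\Ob_Z$, the preimage in $E_t$ depends continuously on $t$. So the bijection between the orientation covers of $E_0$ and $E_1$ which is defined through $\Ob_Z$ is parallel transport along a path in $\Delta$. In particular it is continuous, as claimed in Section~\ref{sec:orient}.

Now let $Y \to M$ be an affine torsor under a vector bundle, which exists by Jouanolou's lemma. Pullback to $Y$ is an isomorphism on the homology of $M$, and the same holds for $P$. So it suffices to compare the classes of two resolutions over $Y$. A stabilization replaces $C$ by $C \times U$ and multiplies the Thom class by that of $U$, so it does not change them. For the resolution over $Y \times \Delta$ the cone is flat over $\Delta$. The lift $\tilde{\iota}$ and an admissible section $\xi$ extend to it through the maps $E \to E_t$. We obtain homology classes over $\Delta$ whose restrictions to $0$ and $1$ are the classes to be compared. As $\Delta$ is connected, these restrictions agree. Hence $[M]^{\vir}$, $[M]^{\red}$ and $[P]^{\loc}$ do not depend on the resolution.

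\end{document}
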